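\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\da}{^{\downarrow}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Translates of principal ideals and embeddings into $W$-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kudryavtseva's theorem that the globalization $X$ of the partial action defining an ultra $F$-restriction monoid $M(A^*,Y)$ is a semilattice, and that $M(A^*,Y)$ embeds into the $W$-product $W(A^*,X)$. We let $A^*$ act by injections on a set containing $Y$ and realize $X$ as the family of translates of principal ideals of $Y$, so that the order becomes inclusion and the meet becomes intersection. Applied to the regular representation, the same construction gives the two embedding-covering theorems of Szendrei. A variant gives the theorem of Gould, Hartmann and Szendrei on embedding into factorizable restriction monoids, in a form which preserves finiteness.
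\end{abstract}
\maketitle

\section{Introduction}

Restriction semigroups form the variety generated by inverse semigroups when inversion is forgotten and only the product and the operations $a^*=a^{-1}a$ and $a^+=aa^{-1}$ are kept \cite{FGG}. In their structure theory, $W$-products of semilattices by monoids \cite{GomesS} take the place of semidirect products of semilattices by groups. Szendrei showed that each restriction semigroup has a proper cover lying in a $W$-product \cite{S1}, and that it embeds into a quotient of a $W$-product \cite{S}.

Kudryavtseva \cite{K} based both results on one embedding theorem. Let a free monoid $T$ act on a semilattice $Y$ by isomorphisms between principal ideals. This defines an ultra $F$-restriction monoid $M(T,Y)$. By a construction going back to \cite{M,MS}, it also defines a poset $X$ on which $T$ acts globally. The theorem says that $X$ is a semilattice, that $W(T,X)$ exists, and that $M(T,Y)$ embeds into it. The proof in \cite[Sections 4 and 5]{K} takes nine lemmas. It studies the equivalence defining $X$ by several inductions along chains of elementary moves, establishes canonical representatives, shows by cases that the action reflects the order, and tests a formula for the meet against all lower bounds.

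The proof given in Section~\ref{s:emb} needs none of these steps. We first extend each letter to an injective map on a set $\Omega\supseteq Y$, paying no attention to order. We then consider the translates of the principal ideals of $Y$, as subsets of $\Omega$. Two translates intersect in a translate, and the relation defining $X$ turns out to be inclusion of translates. The rest of the theorem expresses the fact that injective maps preserve intersections. We obtain the same $X$, the same action and the same embedding as in \cite{K}. Szendrei's theorems follow in Sections~\ref{s:cover} and~\ref{s:quot}. The congruence needed for the second of them appears as the kernel of a representation by partial maps, so that its compatibility requires no calculation in $X$.

Two later papers are close to this one. Both replace $X$ by a semilattice on which $T$ acts by automorphisms. Gould, Hartmann and Szendrei \cite{GHS} embed every restriction semigroup into a factorizable restriction monoid, by analysing the unary polynomials which generate a congruence. They also embed $M(T,Y)$ into a semidirect product to which all its congruences extend, a statement we do not consider. Jones \cite[Section 8]{J} reproves the former result by extending the action of $T$ to a larger semilattice, whose existence he quotes, and then extending a congruence. Our Theorem~\ref{th:fact} obtains that result directly.

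Several of our ingredients are borrowed. The extension of an action letter by letter is used in \cite{J}. The points $ty$ of $\Omega$ correspond to the normal forms of \cite{MS,K}, and building an action in order to avoid a uniqueness proof is van der Waerden's trick. Longest common prefixes occur in the meet formula of \cite{K}. Passing from elements to ideals is familiar from O'Carroll's embedding theorem \cite{OC}, and extending partial bijections to permutations is the classical route to factorizable inverse monoids \cite{CH}. The cover in Section~\ref{s:cover} is that of \cite{FGG,K,J}. What we add is the model of $X$ by sets and the kernel construction of Lemma~\ref{lem:kernel}.

\section{Preliminaries}

\subsection{Restriction semigroups}
A \emph{restriction semigroup} is a semigroup $S$ with unary operations $^*$ and $^+$ which satisfies
\[
xx^*=x,\quad x^*y^*=y^*x^*,\quad (xy^*)^*=x^*y^*,\quad x^*y=y(xy)^*,\quad (x^*)^+=x^*,
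\]
and the dual identities, obtained by reversing products and interchanging $^*$ with $^+$. The elements $x^*$, called \emph{projections}, form a semilattice $P(S)$ and are fixed by both unary operations. We use freely the standard consequences \cite{G}
\[
(xy)^*=(x^*y)^*\leq y^*,\qquad (xy)^+=(xy^+)^+\leq x^+ .
\]
Morphisms, embeddings and congruences of restriction semigroups are meant in the signature $(2,1,1)$.

The natural order on $S$ is given by $x\leq y$ if $x\in P(S)y$, and $\sigma$ is the least congruence identifying all projections. The semigroup $S$ is \emph{proper} if both $^*$ and $^+$ are injective on each $\sigma$-class, and \emph{$F$-restriction} if each $\sigma$-class has a greatest element. It is \emph{ample} if $xz=yz$ implies $xz^+=yz^+$, and dually. A \emph{cover} of $S$ is a restriction semigroup with a morphism onto $S$ which is injective on projections.

\subsection{The semigroups $M(T,Y)$}\label{sub:m}
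Partial maps are composed from right to left. Let $T$ be a monoid and $Y$ a semilattice. By a \emph{partially defined action} we mean a family $(\varphi_t)_{t\in T}$ of order-isomorphisms between non-empty order ideals of $Y$ such that $\varphi_1=\mathrm{id}_Y$ and $\varphi_{st}=\varphi_s\varphi_t$. We write $t\cdot y=\varphi_t(y)$ and $y\circ t=\varphi_t^{-1}(y)$. We also put $y\da=\{z\in Y\colon z\leq y\}$ and $\varphi_t(U)=\{t\cdot y\colon y\in U\cap\dom\varphi_t\}$ for $U\subseteq Y$. Since $\varphi_t$ is an isomorphism between ideals,
\begin{equation}\label{eq:ideal}
\text{if } t\cdot y \text{ is defined, then } y\da\subseteq\dom\varphi_t \text{ and } \varphi_t(y\da)=(t\cdot y)\da .
\end{equation}

By \cite{CG}, the set $M(T,Y)=\{(y,t)\colon t\in T,\ y\in\ran\varphi_t\}$ with the operations
\[
(x,s)(y,t)=\bigl(s\cdot((x\circ s)\wedge y),\,st\bigr),\quad (y,t)^*=(y\circ t,1),\quad (y,t)^+=(y,1)
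\]
is a proper restriction semigroup whose $\sigma$-classes are the sets $\ran\varphi_t\times\{t\}$. These semigroups are called \emph{ultra proper}, and those which are $F$-restriction are called \emph{ultra $F$-restriction}. As $(x,1)(y,t)=(x\wedge y,t)$, each $\sigma$-class is ordered by its first components. So $M(T,Y)$ is ultra $F$-restriction exactly when all the ideals $\ran\varphi_t$, or equivalently all the ideals $\dom\varphi_t$, are principal.

\subsection{$W$-products}
Suppose that $*$ is a left action of $T$ on a semilattice $X$ by order-embeddings whose ranges are order ideals. The \emph{$W$-product} $W(T,X)$ is then the restriction semigroup on $\{(t*x,t)\colon t\in T,\ x\in X\}$ with
\[
(x,s)(y,t)=(x\wedge s*y,\,st),\quad (t*x,t)^*=(x,1),\quad (x,t)^+=(x,1).
\]
For example, if $T$ acts by injections on a set $\Omega$, then its action on the power set $(\cP(\Omega),\cap)$ is of this kind, the range of $t$ being $\cP(t\Omega)$.

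\subsection{The globalization $X$}\label{sub:x}
We recall the definition from \cite[Section 4]{K}. Given a partially defined action, let $\sim$ be the least equivalence on $Y\times T$ such that
\[
(x,tu)\sim(u\cdot x,t)\quad\text{whenever } u\cdot x \text{ is defined.}
\]
Write $(x,s)\preceq(y,t)$ if there are $(x',u)\sim(x,s)$ and $(y',u)\sim(y,t)$ with $x'\leq y'$. Then $X$ is the poset associated with the preorder $\preceq$, the image of $(y,t)$ in $X$ is denoted by $[y,t]$, and $T$ acts on $X$ by $u*[y,t]=[y,ut]$. We shall not assume that $\preceq$ is a preorder or that $*$ is well defined. For free $T$ both facts come out of the proof below.

\section{Embedding of $M(A^*,Y)$ into a $W$-product}\label{s:emb}

We now prove the main theorem of \cite{K}. We state it in the slightly wider form, mentioned in a remark there, which also covers semilattices without a greatest element.

\begin{theorem}\label{th:main}
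Let the free monoid $T=A^*$ have a partially defined action on a semilattice $Y$. Suppose that $M(T,Y)$ is ultra $F$-restriction or, more generally, that $\dom\varphi_t$ is principal for all $t\neq1$. Let $X$ and $*$ be as in Section~\ref{sub:x}. Then
\begin{enumerate}
\item $X$ is a semilattice;
\item $*$ is an action by order-embeddings whose ranges are order ideals, so that $W(T,X)$ is defined;
\item $(y,t)\mapsto([y,1],t)$ is an embedding of $M(T,Y)$ into $W(T,X)$.
\end{enumerate}
\end{theorem}

Let $\Omega=T\times Y$. We write its points as $\langle w,y\rangle$, call $w$ the \emph{label} of the point, and identify $y\in Y$ with $\langle1,y\rangle$. For a letter $a\in A$ put
\begin{equation}\label{eq:action}
a\langle w,y\rangle=
\begin{cases}
\langle 1,a\cdot y\rangle & \text{if } w=1 \text{ and } a\cdot y \text{ is defined},\\
\langle aw,y\rangle & \text{otherwise.}
\end{cases}
\end{equation}
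This map is injective, because each of the two rules is injective and only the first produces an empty label. As $T$ is free, we obtain an action of $T$ on $\Omega$ by injections, written by juxtaposition.

Apply the letters of a word $t$ to $y\in Y$, from right to left. If $t\cdot y$ is defined, then the first rule is used throughout and $ty=t\cdot y$. If not, then some letter needs the second rule, and so do all the letters to its left. In this case the label of $ty$ is a non-empty prefix of $t$.

\begin{lemma}\label{lem:key}
Let $s=ks'$ and $t=kt'$, where $k$ is the longest common prefix of $s$ and $t$, and let $x,y\in Y$. Then $sx=ty$ if and only if $s'\cdot x$ and $t'\cdot y$ are defined and equal.
\end{lemma}

\begin{proof}
Since $k$ acts injectively, $sx=ty$ is equivalent to $s'x=t'y$. If this holds, the label of this point is a common prefix of $s'$ and $t'$. It is therefore empty, so $s'\cdot x$ and $t'\cdot y$ are defined and equal. The converse is clear.
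\end{proof}

Write $ty\da$ for the translate $t(y\da)\subseteq\Omega$, and put
\[
\cX=\{ty\da\colon t\in T,\ y\in Y\}.
\]
By \eqref{eq:ideal},
\begin{equation}\label{eq:translate}
uy\da=(u\cdot y)\da\quad\text{whenever } u\cdot y \text{ is defined.}
\end{equation}
Hence $(x,s)\sim(y,t)$ implies $sx\da=ty\da$.

\begin{lemma}\label{lem:order}
The following are equivalent:
\[
\text{\rm (i) } (x,s)\preceq(y,t);\qquad
\text{\rm (ii) } sx\da\subseteq ty\da;\qquad
\text{\rm (iii) } (x,s)\sim(z,t) \text{ for some } z\leq y.
\]
\end{lemma}

\begin{proof}
If (i) is witnessed by $(x',u)$ and $(y',u)$, then $sx\da=u(x')\da\subseteq u(y')\da=ty\da$. If (ii) holds, then $sx=tz$ for some $z\leq y$, and Lemma~\ref{lem:key} gives
$(x,s)\sim(s'\cdot x,k)=(t'\cdot z,k)\sim(z,t)$. Finally, (iii) implies (i) by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:order}, $\preceq$ is a preorder and $[y,t]\mapsto ty\da$ is an order-isomorphism from $X$ onto $(\cX,\subseteq)$. It turns the rule for $*$ into the action $U\mapsto uU$ on sets. So we may work with $\cX$.

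(1) Lemma~\ref{lem:key} says that, in its notation,
\[
sx\da\cap ty\da=k\bigl(\varphi_{s'}(x\da)\cap\varphi_{t'}(y\da)\bigr).
\]
The ideal $\varphi_{s'}(x\da)$ is principal: it is $x\da$ if $s'=1$, and it is $(s'\cdot(x\wedge d))\da$ if $\dom\varphi_{s'}=d\da$. So is $\varphi_{t'}(y\da)$, and hence so is their intersection. Thus $\cX$ is closed under intersection.

(2) Since $t$ acts injectively, $tU\subseteq tV$ if and only if $U\subseteq V$. If $U\in\cX$ and $U\subseteq t(sy\da)$, then $U=t(sz\da)$ for some $z\leq y$, by Lemma~\ref{lem:order}. Thus $t\cX$ is an order ideal of $\cX$.

(3) The map in question is $\iota(y,t)=(y\da,t)$. It is injective and preserves $^+$. Let $(x,s)\in M(T,Y)$ and $z=x\circ s$. By \eqref{eq:translate} we have $x\da=sz\da$, so $\iota(x,s)$ lies in $W(T,\cX)$ and $\iota(x,s)^*=(z\da,1)=\iota((x,s)^*)$. Moreover, for every $y\in Y$,
\[
x\da\cap sy\da=s(z\da\cap y\da)=\bigl(s\cdot(z\wedge y)\bigr)\da ,
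\]
which says that $\iota$ preserves products.
\end{proof}

\begin{remark}
The hypothesis on the domains was used only in (1). Without it, the computation in (3) still embeds every ultra proper semigroup $M(A^*,Y)$ into $W(A^*,\cP(\Omega))$.
\end{remark}

\section{A cover which embeds into a $W$-product}\label{s:cover}

Let $S$ be a restriction semigroup and $E=P(S)$. To $s\in S$ we attach a partial map $\lambda_s$ of $S$ and a partial map $\theta_s$ of $E$:
\[
\lambda_s(z)=sz\ \text{ for } z^+\leq s^*,\qquad \theta_s(e)=(se)^+\ \text{ for } e\leq s^* .
\]
These are the regular and the Munn representations of $S$, see \cite{G,FGG1}. We include a proof of the known properties that we need.

\begin{lemma}\label{lem:rep}\mbox{}
\begin{enumerate}
\item $\lambda_s(z)$ is defined if and only if $\theta_s(z^+)$ is, and then $\lambda_s(z)^+=\theta_s(z^+)$.
\item $\lambda_{st}=\lambda_s\lambda_t$ and $\theta_{st}=\theta_s\theta_t$, and $s\mapsto\lambda_s$ is injective.
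\item $\theta_s$ is an order-isomorphism $(s^*)\da\to(s^+)\da$ with inverse $f\mapsto(fs)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is the identity $(sz)^+=(sz^+)^+$.

(2) The conditions $z^+\leq s^*$, $s^*z=z$ and $(sz)^*=z^*$ are equivalent, since $(s^*z)^+=s^*z^+$, $(sz)^*=(s^*z)^*$ and $s^*z=z(sz)^*$. As $(stz)^*\leq(tz)^*\leq z^*$, it follows that $\lambda_{st}(z)$ is defined exactly when $\lambda_t(z)$ and $\lambda_s(tz)$ are. So $\lambda_{st}=\lambda_s\lambda_t$, and (1) gives the same for $\theta$. Lastly, $s$ is the value of $\lambda_s$ at the greatest projection in its domain.

(3) If $e'\leq e\leq s^*$, then $(se')^+=(see')^+\leq(se)^+\leq s^+$ and $((se)^+s)^*=(se)^*=e$. The dual statements complete the proof.
\end{proof}

Let $A$ generate $S$ as a restriction semigroup or, if $S$ is a monoid, as a restriction monoid. Put $T=A^*$ and let $\overline v\in S$ be the value of a non-empty word $v$. A factor $\overline 1$ is to be omitted from any product. By Lemma~\ref{lem:rep}, the maps $\varphi_1=\mathrm{id}_E$ and $\varphi_v=\theta_{\overline v}$, for $v\neq 1$, form a partially defined action satisfying the hypothesis of Theorem~\ref{th:main}.

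\begin{theorem}[\cite{S1,K}]\label{th:cover}
The map $\pi(e,v)=e\overline v$ makes $M(T,E)$ an ample ultra proper cover of $S$, and this cover embeds into $W(T,X)$. If $S$ is a monoid, the cover is ultra $F$-restriction.
\end{theorem}

\begin{proof}
For $(e,v)\in M(T,E)$ we have $(e\overline v)^+=e$ and $(e\overline v)^*=e\circ v$, so $\pi$ preserves the unary operations. Further, $(e,v)(f,u)=(g,vu)$, where
\[
g=(\overline v(e\overline v)^*f)^+=(e\overline vf)^+=e(\overline vf)^+ .
\]
Hence $g\overline v=e\overline vf$, and $\pi$ preserves products. It is injective on projections. It is onto because its image contains $E$ and every generator $a=\pi(a^+,a)$.

Suppose that $xz=yz$ in $M(T,E)$. Then $(xz^+)^+=(yz^+)^+$, and $xz^+\mathrel{\sigma}yz^+$ because $T$ is cancellative. Properness gives $xz^+=yz^+$. Together with the dual argument, this shows that the cover is ample. If $S$ is a monoid, then $\dom\varphi_1=E$ is principal as well, so the cover is ultra $F$-restriction. The embedding is given by Theorem~\ref{th:main}.
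\end{proof}

\section{Embedding of a restriction semigroup into a quotient of a $W$-product}\label{s:quot}

Both congruences in this section come from the following observation.

\begin{lemma}\label{lem:kernel}
Let a monoid $G$ act on a set $Z$, and act by injections on a set $\Omega$. Let $p\colon Z\to\Omega$ be a surjection with $p(tz)=tp(z)$ for all $t\in G$ and $z\in Z$. For $(tU,t)\in W(G,\cP(\Omega))$, let $\Phi(tU,t)$ be the partial map $z\mapsto tz$ of $Z$ with domain $p^{-1}(U)$. Then $\Phi$ preserves products, and its kernel is a projection separating $(2,1,1)$-congruence.
\end{lemma}

\begin{proof}
We have $(sV,s)(tU,t)=(stU',st)$, where $U'=\{\omega\in U\colon t\omega\in V\}$, and $p^{-1}(U')$ is the domain of $\Phi(sV,s)\Phi(tU,t)$. So $\Phi$ preserves products. The map $p$ sends the domain and the range of $\Phi(tU,t)$ onto $U$ and $tU$, respectively. Hence $\Phi(x)=\Phi(y)$ implies $x^*=y^*$ and $x^+=y^+$, which gives the remaining claims.
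\end{proof}

We keep the notation of Section~\ref{s:cover}, and take $\Omega$, $\cX$ and $\iota$ from Section~\ref{s:emb} with $Y=E$.

\begin{theorem}[\cite{S,K}]\label{th:quot}
There is a projection separating congruence $\kappa$ on $W(T,X)$ which restricts to the kernel of $\pi$ on $M(T,E)$. Consequently, every restriction semigroup embeds into a quotient of a $W$-product.
\end{theorem}

\begin{proof}
Let $T$ act on $Z=T\times S$ by the rule \eqref{eq:action}, with $\lambda_a$ in place of $\varphi_a$, and identify $z\in S$ with $\langle1,z\rangle$. By Lemma~\ref{lem:rep}(1), the surjection $p\colon Z\to\Omega$, $\langle w,z\rangle\mapsto\langle w,z^+\rangle$, commutes with each letter, so Lemma~\ref{lem:kernel} applies. Let $\kappa$ be the kernel of $\Phi$ on the subalgebra $W(T,\cX)\cong W(T,X)$ of $W(T,\cP(\Omega))$.

Let $(e,v)\in M(T,E)$ and $f=e\circ v=(e\overline v)^*$, so that $\iota(e,v)=(vf\da,v)$. The domain of $\Phi\iota(e,v)$ is $\{z\in S\colon z^+\leq f\}$, and on it $vz=\overline vz=\overline vfz=e\overline vz$. Thus
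\[
\Phi\iota(e,v)=\lambda_{\pi(e,v)} .
\]
Since $\lambda$ is injective, $\Phi\iota$ and $\pi$ have the same kernel. Therefore $S\cong M(T,E)/\ker\pi$ embeds into $W(T,X)/\kappa$.
\end{proof}

Permutations in place of injections give the two-sided result, and here no cover is needed. A restriction monoid is \emph{factorizable} if each of its elements has the form $eu$, where $e$ is a projection and $u^*=u^+=1$.

\begin{theorem}[cf.\ \cite{GHS}]\label{th:fact}
Every restriction semigroup $S$ embeds into a factorizable restriction monoid, which can be chosen finite if $S$ is finite.
\end{theorem}

\begin{proof}
Take a set $N$ disjoint from $S$ with $|N|=|E|$, and now put $\Omega=E\cup N$ and $Z=S\cup N$. Define $p\colon Z\to\Omega$ by $p(z)=z^+$ on $S$ and $p(z)=z$ on $N$. Note that $p$ fixes $\Omega$ pointwise. Let $G$ be the monoid of maps $g\colon Z\to Z$ such that $pg=\hat gp$ for some permutation $\hat g$ of $\Omega$. This permutation is unique, so $G$ acts on $\Omega$ and Lemma~\ref{lem:kernel} applies. The monoid $W(G,\cP(\Omega))$ is factorizable, since $(U,g)=(U,1)(\Omega,g)$. Hence so is its quotient $F$ by the kernel of $\Phi$. If $S$ is finite, then $F$ is finite.

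Let $s\in S$. The complements in $\Omega$ of $\dom\theta_s$ and $\ran\theta_s$ have the same cardinality, so $\theta_s$ extends to a permutation $\tau$ of $\Omega$. Put $g_s(z)=sz$ for $z\in\dom\lambda_s$, and $g_s(z)=\tau(p(z))$ for all other $z\in Z$. Then $pg_s=\tau p$ by Lemma~\ref{lem:rep}(1), so $g_s\in G$. The element $w_s=((s^+)\da,g_s)$ satisfies
\[
\Phi(w_s)=\lambda_s,\qquad \Phi(w_s^*)=\lambda_{s^*},\qquad \Phi(w_s^+)=\lambda_{s^+}.
\]
By Lemma~\ref{lem:rep}(2), sending $s$ to the class of $w_s$ embeds $S$ into $F$.
\end{proof}

\end{document}
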